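\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Optimal Bernstein bounds and moderate deviations\\ under weak dependence}
\vskip15pt
\textbf{Abstract}
\end{center}

We prove a maximal inequality of Bernstein type for sequences whose dependence coefficients decay like $\exp(-ck^{\gamma_1})$ and whose tails decay like $\exp(-t^{\gamma_2})$. It holds for all exponents, its Gaussian term has the exact variance and the exact constant, and its remainder is of optimal order. For bounded geometrically mixing sequences the remainder contains a single logarithm. This logarithm cannot be removed: we construct a bounded stationary geometrically $\beta$-mixing sequence whose large deviation probabilities are as large as $\exp(-Cn/\log n)$. We also obtain the moderate deviations principle, under a condition on the speed which is sharp for that class.

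\section{Introduction}

Let $X_1,X_2,\ldots$ be centered real random variables with partial sums $S_n$, and let $\sigma_n^2=\Var S_n$. If the variables are independent and bounded by $1$, Bernstein's inequality gives, for every $u>0$,
\[
\PP\Bigl(\max_{j\le n}|S_j|\ge \sigma_n\sqrt{2u}+u\Bigr)\le 2e^{-u}.
\]
The first term is Gaussian and the second is a remainder. We determine the order of the remainder when independence is replaced by weak dependence, and we deduce moderate deviations principles (MDP) in the following sense.

\begin{defn}
Let $a_n\to0$ be positive. The sequence $(S_n/\sigma_n)$ satisfies the MDP with speed $a_n$ if the laws of $\sqrt{a_n}S_n/\sigma_n$ satisfy the large deviation principle with normalization $a_n\log\PP$ and rate function $z^2/2$.
\end{defn}

Suppose that the strong mixing coefficients, or the $\tau$-coefficients of Dedecker and Prieur (2004), decay like $\exp(-ck^{\gamma_1})$, and that the tails decay like $\exp(-t^{\gamma_2})$. Put $1/\gamma=1/\gamma_1+1/\gamma_2$. For $\gamma<1$, Merlev\`ede, Peligrad and Rio (2011) improved on the Fuk--Nagaev inequality of Rio (2000) by bounding $\PP(\max_{j\le n}|S_j|\ge x)$ by
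\begin{equation}\label{MPR}
n\exp\Bigl(-\frac{x^\gamma}{C_1}\Bigr)+\exp\Bigl(-\frac{x^2}{C_2(1+nV)}\Bigr)
+\exp\Bigl(-\frac{x^2}{C_3n}\exp\Bigl(\frac{x^{\gamma(1-\gamma)}}{C_4(\log x)^\gamma}\Bigr)\Bigr).
\end{equation}
Here $V$ is a supremum of sums of absolute covariances of truncated variables. One has $nV\ge\sigma_n^2$, and the ratio can be arbitrarily large. The condition $\gamma<1$ excludes bounded geometrically mixing sequences. For these, Merlev\`ede, Peligrad and Rio (2009) bounded $\PP(|S_n|\ge x)$ by each of
\begin{equation}\label{MPR2}
\exp\Bigl(-\frac{x^2}{C(n+x\log n\log\log n)}\Bigr),\qquad
\exp\Bigl(-\frac{x^2}{C(1+nV+x\log^2n)}\Bigr).
\end{equation}
They also proved the MDP when $\liminf\sigma_n^2/n>0$ and $na_n/(\log n\log\log n)^2\to\infty$. To our knowledge (\ref{MPR}) and (\ref{MPR2}) have remained the best bounds for these classes; see Xu et al.\ (2026) for a recent analogue of the second bound in (\ref{MPR2}). Under the faster mixing rate $\exp(-k(\log k)^{1+\delta})$, Bryc and Dembo (1996) proved the large deviation principle.

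More is known for geometrically ergodic Markov chains, thanks to regeneration. For bounded functions of strongly aperiodic chains, Adamczak (2008) obtained a bound with the asymptotic variance and one factor $\log n$, and showed that this factor is needed. Adamczak and Bednorz (2015) treated unbounded functions and brought the constant in front of the variance arbitrarily close to $2$. Lema\'nczyk (2021) removed strong aperiodicity, with the constant $32$. The logarithm disappears if the variance is replaced by a multiple of $n$ (Dedecker and Gou\"ezel, 2015). In another direction, Jirak (2026) gives Cram\'er type expansions in polynomial zones for stationary Bernoulli shifts.

We shall prove, for all $\gamma_1$ and $\gamma_2$ and without stationarity, that
\begin{equation}\label{intro}
\PP\Bigl(\max_{j\le n}|S_j|\ge \sigma_n\sqrt{2u}+C\Delta_n(u)\Bigr)\le 3e^{-u},
\end{equation}
with an explicit remainder $\Delta_n(u)$ whose order cannot be improved. For bounded geometrically mixing sequences, both bounds in (\ref{MPR2}) are replaced by
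\[
3\exp\Bigl(-\frac{x^2}{2\sigma_n^2+Cx\log n}\Bigr).
\]
In contrast with Markov chains, the logarithm is then necessary even for a single stationary sequence with $\sigma_n^2$ of order $n$.

The proof cuts the path at stopping times and separates the pieces by gaps of dyadically varying lengths. This Cantor-type pattern of gaps is due to Merlev\`ede, Peligrad and Rio (2009, 2011), who use it with deterministic blocks. Stopping makes each piece as small as the exponential tilt requires, so that the gaps are short enough to be discarded. We measure time by the variance, as in the block decompositions of Dolgopyat and Hafouta (2023), and we treat one piece by Lindeberg's method. Large values are handled by a separate combinatorial argument. The main lower bound iterates the classical parity construction of variables which are dependent although every proper subfamily is independent.

\section{Main results}

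We use a covariance coefficient in the spirit of Doukhan and Louhichi (1999). For $f:\mathbb R^p\to\mathbb R$, let $\|f\|_{BL}=\|f\|_\infty+\mathrm{Lip}(f)$, where $\mathbb R^p$ carries the $\ell^1$ norm. Let $\vartheta(k)$ be the smallest constant such that
\[
\bigl|\Cov\bigl(f(X_{i_1},\dots,X_{i_p}),g(X_{j_1},\dots,X_{j_q})\bigr)\bigr|\le pq\,\|f\|_{BL}\|g\|_{BL}\,\vartheta(k)
\]
for all $f,g$ and all $i_1<\dots<i_p$, $j_1<\dots<j_q$ with $j_1\ge i_p+k$. The usual coefficients satisfy $\vartheta(k)\le\tau(k)$ and $\vartheta(k)\le4\alpha(k)\le2\beta(k)$. Our assumptions are that, for some $K,c>0$, $\gamma_1\in(0,\infty)$ and $\gamma_2\in(0,\infty]$,
\begin{align}
\vartheta(k)&\le K\exp(-ck^{\gamma_1})\quad\text{for }k\ge1,\label{H1}\\
\sup_i\PP(|X_i|>t)&\le\exp(1-t^{\gamma_2})\quad\text{for }t>0.\label{H2}
\end{align}
For $\gamma_2=\infty$, (\ref{H2}) is read as $|X_i|\le1$. Let $1/\gamma=1/\gamma_1+1/\gamma_2$. We call the case $(\gamma_1,\gamma_2)=(1,\infty)$ \emph{critical}, and we define
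\[
\Delta_n(u)=\begin{cases}
u\log n&\text{in the critical case,}\\
u\,\bigl(\log(e+n/u)\bigr)^{1/\gamma}+u^{1/\gamma}&\text{in all other cases.}
\end{cases}
\]
Throughout, $C$ and the constants in $O(\cdot)$ depend only on $K,c,\gamma_1,\gamma_2$, and may change from line to line.

\begin{thm}\label{main}
Let $(X_i)_{i\ge1}$ be centered and satisfy (\ref{H1}) and (\ref{H2}). Then (\ref{intro}) holds for all $n\ge2$ and $u>0$.
\end{thm}

\begin{cor}\label{tail}
Under the same assumptions, for $n\ge2$ and $x>0$,
\begin{equation}\label{tail1}
\PP\Bigl(\max_{j\le n}|S_j|\ge x\Bigr)\le3\exp\Bigl(-\frac{x^2}{2\sigma_n^2+Cx\bigl((\log n)^{1/\gamma}+x^{(1-\gamma)_+}\bigr)}\Bigr).
\end{equation}
Outside the critical case, for any $\epsilon>0$ and any positive $s\ge\sigma_n$, the same probability is at most
\begin{equation}\label{tail2}
3\exp\Bigl(-\frac{x^2}{(2+\epsilon)s^2+C_\epsilon x\bigl((\log(e+n/s^2))^{1/\gamma}+x^{(1-\gamma)_+}\bigr)}\Bigr),
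\end{equation}
where $C_\epsilon$ also depends on $\epsilon$.
\end{cor}

\begin{rmk}
Let $\gamma<1$. For $x\ge(\log n)^{1/(\gamma(1-\gamma))}$, the bound (\ref{tail1}) is at most $3\exp(-x^2/(4\sigma_n^2))+3\exp(-x^\gamma/C)$. This improves (\ref{MPR}) by removing the factor $n$ and the third term, and by replacing $1+nV$ with $\sigma_n^2$. For smaller $x\ge e$ the third term of (\ref{MPR}) tends to $1$, whereas (\ref{tail1}) is informative as soon as $x$ is large compared with $\sigma_n+(\log n)^{1/\gamma}$. When $\gamma\ge1$, the case is not critical and $s^2$ is of order $n$, (\ref{tail2}) has the classical form, with no logarithm.
\end{rmk}

The next theorem does not require the variance to grow linearly.

\begin{thm}\label{mdp}
Let $(X_i)$ be as in Theorem \ref{main}. If $a_n\to0$ and $\sqrt{a_n}\,\Delta_n(1/a_n)=o(\sigma_n)$, then $(S_n/\sigma_n)$ satisfies the MDP with speed $a_n$.
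\end{thm}

If $\liminf\sigma_n^2/n>0$, the second condition reduces to $a_nn^{\gamma/(2-\gamma)}\to\infty$ for $\gamma<1$, which is the condition of Merlev\`ede, Peligrad and Rio (2011). It reduces to $na_n/\log^2n\to\infty$ in the critical case, and to $na_n\to\infty$ in all other cases with $\gamma\ge1$.

We now turn to optimality.

\begin{thm}\label{opt}
Fix $c,\gamma_1,\gamma_2$. There are $\epsilon>0$ and $u_0$ with the following property. Suppose that $u_0\le u\le\epsilon n^{\gamma_1\wedge1}$, or, in the critical case, that $u_0\le u\le\epsilon n/\log n$. Then there is a centered strictly stationary sequence satisfying (\ref{H2}) and $\beta(k)\le\exp(-ck^{\gamma_1})$ for all $k\ge1$, such that
\[
\PP\bigl(S_n\ge\sigma_n\sqrt{2u}+\epsilon\Delta_n(u)\bigr)>3e^{-u}.
\]
\end{thm}

At the upper end of this range, $\Delta_n(u)$ is at least of order $n$. Thus $\Delta_n(u)$ is the optimal remainder, as a function of $n$ and $u$, for all deviations up to linear size. We do not study the finer bounds, of Bennett type for instance, that may hold for a prescribed value of $\sigma_n$.

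\begin{thm}\label{example}
For every $c>0$ there is a centered strictly stationary sequence with $|X_i|\le1$, $\beta(k)\le e^{-ck}$ and $n/4\le\sigma_n^2\le Cn$, such that
\begin{equation}\label{lower}
\PP(S_n\ge x)\ge\exp(-Cx/\log x)\qquad\text{for }C\sqrt n\le x\le n/32.
\end{equation}
For this sequence, the MDP holds with speed $a_n\to0$ if and only if $na_n/\log^2n\to\infty$.
\end{thm}

In particular, geometric $\beta$-mixing does not imply Hoeffding's inequality. By (\ref{tail1}) and (\ref{lower}), $-\log\PP(S_n\ge n/32)$ is of exact order $n/\log n$ in this example.

\subsection{Applications}

Since $\vartheta\le\tau$, our results cover all the examples of Merlev\`ede, Peligrad and Rio (2011), including the ARCH($\infty$) models, with no restriction on $\gamma$. We mention two further consequences.

\subsubsection{Functions of Markov chains}

A stationary, aperiodic, geometrically ergodic Markov chain $(Y_i)$ is geometrically $\beta$-mixing. Let $X_i=f(Y_i)$ be centered with $|f|\le1$, and let $\sigma^2=\lim\sigma_n^2/n$. Then $\sigma_n^2=n\sigma^2+O(1)$, and (\ref{tail1}) gives
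\[
\PP\Bigl(\max_{j\le n}|S_j|\ge x\Bigr)\le3\exp\Bigl(-\frac{x^2}{2n\sigma^2+Cx\log n}\Bigr).
\]
For stationary chains this is the inequality of Lema\'nczyk (2021) with the optimal constant $2$.

\subsubsection{Functions of two-sided linear processes}

Let $X_i=f(\sum_{j\in\mathbb Z}b_j\zeta_{i-j})$ be centered, where $f$ is Lipschitz and the $\zeta_j$ are iid and integrable. Keeping only the terms with $|j|<k/2$ makes variables at distance $k$ independent, so $\vartheta(k)$ is at most a constant times $\sum_{|j|\ge k/2}|b_j|$. Hence (\ref{H1}) holds if $|b_j|=O(\exp(-c'|j|^{\gamma_1}))$, and Theorems \ref{main} and \ref{mdp} apply under (\ref{H2}). The process need be neither causal nor strongly mixing.

\section{Proofs}

\subsection{Some auxiliary results}\label{aux}

Intervals of indices are intervals of integers. Fix $n\ge2$ and $u\ge1$, and set
\[
L=\lceil n/u\rceil+3,\qquad\ell=\log L,\qquad M=2\lceil8\ell\rceil^{1/\gamma_2},\qquad\bar M=2M+1.
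\]
Let $\varphi_M(x)=(x\wedge M)\vee(-M)$. Take iid variables $\varepsilon_i$, uniform on $[-1,1]$ and independent of $(X_i)$, and define
\[
\xi_i=\bar M^{-1}\bigl(\varphi_M(X_i)-\E\varphi_M(X_i)+\varepsilon_i/L\bigr)\quad(i\le n),\qquad\xi_i=0\quad(i>n).
\]
These variables are centered and bounded by $1$. Write $S(a,b)=\sum_{a<i\le b}\xi_i$.

The noise allows us to use discontinuous test functions. Let $F$ and $G$ be bounded Borel functions of $p$ and $q$ of the $\xi_i$, the second group of indices lying at distance at least $d$ to the right of the first. Then
\begin{equation}\label{dec}
|\Cov(F,G)|\le4KpqL^2\|F\|_\infty\|G\|_\infty\exp(-cd^{\gamma_1}).
\end{equation}
Indeed, a shift by $\delta$ changes the density of $\varepsilon_i/L$ by at most $L|\delta|$ in $\mathbb L^1$. So integrating out the noise turns $F$ into a function of the $X_i$ with $BL$-norm at most $2L\|F\|_\infty$, and likewise for $G$. The covariance is unchanged, and (\ref{H1}) applies.

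\medskip\noindent\textit{The clock.} Let $v(j)=\max_{0\le i\le j}\Var S(0,i)$. By Lemma \ref{cov} of the Appendix, $|\Cov(S(0,a),S(a,b))|\le C$ for $a\le b$. Hence $\Var S(0,b)\ge\Var S(0,a)-C$, so that $v(j)=\Var S(0,j)+O(1)$. Consequently
\begin{equation}\label{clock}
\Var S(a,b)=v(b)-v(a)+O(1),\qquad0\le v(j+1)-v(j)\le C.
\end{equation}
Also $v(n)>0$, and $v$ is constant after time $n$.

\medskip\noindent\textit{The gaps.} For a constant $\Lambda\ge12$, to be fixed in Lemma \ref{product}, put
\[
k_r=\bigl\lceil\bigl(\Lambda(2^r+\ell)/c\bigr)^{1/\gamma_1}\bigr\rceil\quad(r\ge0),\qquad k=k_0.
\]

\noindent\textit{The steps.} Let $t>0$ and $\eta\in(0,1]$. For $a\ge0$, let $b(a)$ be the first $b>a$ such that $b-a\ge L$ or $v(b)-v(a)\ge\eta/t^2$. Let $T(a)$ be the first $j\in(a,b(a)]$ with $t|S(a,j)|\ge1/4$. If there is such a $j$ we say that the step from $a$ \emph{exits}; otherwise we put $T(a)=b(a)$. For $\theta=\pm1$ set
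\[
R_\theta(a)=\theta tS(a,T(a))-\tfrac12t^2\bigl(v(T(a))-v(a)\bigr).
\]

\begin{lma}\label{onestep}
If $1/L\le t\le1/k$, then $|\E e^{R_\theta(a)}-1|\le Ctk$, with $C$ independent of $\eta$.
\end{lma}

\begin{proof}
By symmetry take $\theta=1$. Write $b=b(a)$ and $T=T(a)$. Since $b-a\le L$, (\ref{dec}) gives
\begin{equation}\label{dec0}
|\Cov(F,G)|\le CL^{-8}\|F\|_\infty\|G\|_\infty
\end{equation}
for functions of two groups of variables in $(a,b]$ at distance at least $k$.

\textit{Step 1. Third moments.} We claim that $\E|S(i,i')|^3\le Ck^3$ whenever $(i,i']\subset(a,b]$ and $v(i')-v(i)=O(k^2)$. We use first passage arguments of Ottaviani and Hoffmann-J{\o}rgensen type. By (\ref{clock}), some $B=Ck\ge k+1$ bounds the standard deviations of the sums over all subintervals of $(i,i']$. Let $x\ge2B$, and let $\rho$ be the first $j\in(i,i']$ with $|S(i,j)|>3x$, or $\infty$ if there is none. Put $\Theta_j=S((j+k)\wedge i',i')$. On $\{\rho=j,\ |\Theta_j|\le x\}$ we have $x<|S(i,i')|\le5x$. Moreover $\PP(|\Theta_j|>x)\le B^2/x^2\le1/4$. Summing (\ref{dec0}) over $j$, we get
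\begin{align*}
\PP(|S(i,i')|>x)&\ge\tfrac34\PP(\rho<\infty)-CL^{-7},\\
\PP(|S(i,i')|>5x)&\le B^2x^{-2}\,\PP(\rho<\infty)+CL^{-7}.
\end{align*}
With Chebyshev's inequality this gives $\PP(|S(i,i')|>5x)\le2B^4x^{-4}+CL^{-7}$. Since $|S(i,i')|\le L$, the claim follows by integration.

\textit{Step 2. A stopped Lindeberg expansion.} Let $a_j=a$ for $j\le0$. For $j\ge1$, let $a_j$ be the first $i\in[a_{j-1}+k,b]$ with $v(i)-v(a_{j-1})\ge k^2$, or $b$ if there is none. Let $r$ be the first index with $a_r=b$. By (\ref{clock}),
\[
v(a_j)-v(a_{j-1})\le Ck^2,\qquad r\le L\wedge C(tk)^{-2},
\]
and $a_j-a_{j-1}\ge k$ for $1\le j<r$. Put
\[
Y_j=S(a_{j-1},a_j),\quad s_j=S(a,a_j),\quad w_j=\Var s_j,\quad d_j=w_j-w_{j-1}=O(k^2).
\]
Fix a function $\phi$, bounded together with its first three derivatives, such that $\phi(y)=e^y$ on $[-2,2]$. Let $F_j=\phi(ts_j)e^{-t^2w_j/2}$, and let $N$ be the first $j$ with $a_j\ge T$. Then
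\[
F_{N+2}-1=\sum_{j=1}^r\one_{A_j}(F_j-F_{j-1}),\qquad A_j=\{T>a_{j-3}\}.
\]
The event $A_j$ depends only on the variables in $(a,a_{j-3}]$. On it $t|s_{j-3}|<1/4$, so $\phi''(ts_{j-3})=\phi(ts_{j-3})$. Therefore Taylor's formula gives, on $A_j$,
\begin{align*}
e^{t^2w_{j-1}/2}(F_j-F_{j-1})={}&tY_j\phi'(ts_{j-2})+\tfrac12t^2\phi(ts_{j-3})\bigl(Y_j^2+2Y_jY_{j-1}-d_j\bigr)\\
&+O\bigl(t^3(k+|Y_j|+|Y_{j-1}|+|Y_{j-2}|)^3\bigr).
\end{align*}
Multiply by $\one_{A_j}$ and take expectations. By (\ref{dec0}) the first term contributes $O(L^{-7})$. The second contributes $O(L^{-6})$, by (\ref{dec0}) and the identity
\[
\E(Y_j^2+2Y_jY_{j-1})-d_j=-2\E(Y_js_{j-2})=O(L^{-6}).
\]
By Step 1 the last term contributes $O(t^3k^3)$. Thus $|\E F_{N+2}-1|\le Cr(t^3k^3+L^{-6})\le Ctk$.

\textit{Step 3. Return to time $T$.} We have $t|S(a,T)|\le2$ and $w_{N+2}=v(T)-v(a)+O(k^2)$. Hence
\[
|F_{N+2}-e^{R_1(a)}|\le Ct|S(T,a_{N+2})|+Ct^2k^2.
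\]
On $\{T=j\}$ the index $j'=a_{N+2}$ is deterministic, and $v(j')-v(j)\le Ck^2$. Bounding the first $k$ terms of $S(j,j')$ by $k$, and using (\ref{clock}) and (\ref{dec0}) for the others, we obtain
\[
\E\bigl(\one_{T=j}|S(j,j')|\bigr)\le Ck\,\PP(T=j)+CL^{-7}.
\]
Summation over $j$ completes the proof.
\end{proof}

We now chain the steps. Let $2^{\nu(i)}$ be the largest power of $2$ dividing $i$. Starting from a deterministic $p_1\ge0$, define
\[
T_i=T(p_i),\qquad p_{i+1}=T_i+k_{\nu(i)}.
\]
The $i$th step occupies $(p_i,T_i]$ and is followed by the gap $(T_i,p_{i+1}]$.

\begin{lma}\label{product}
The constant $\Lambda$ can be chosen, depending only on $K,c,\gamma_1$, so that the following holds. Let $W(a)$, $a\ge0$, take values in $[-8,8]\cap L^{-1}\mathbb Z$. Suppose that $W(a)\one_{T(a)=j}$ is a Borel function of $\xi_{a+1},\dots,\xi_j$, and that $|\log\E e^{W(a)}|\le\lambda$ for all $a$. Let $\Sigma_i=W(p_1)+\dots+W(p_i)$. If $m$ is a power of $2$, then
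\[
|\log\E e^{\Sigma_m}|\le m(\lambda+1/L),\qquad
\PP\Bigl(\max_{i\le m}\Sigma_i\ge h\Bigr)\le e^{-h+m(\lambda+1/L)}\quad(h>0).
\]
\end{lma}

\begin{proof}
For $h\in\mathbb R\cup\{\infty\}$ let $\zeta=\inf\{i\ge0:\Sigma_i\ge h\}$, and let $\Phi_r(a,h)=\E\exp(\Sigma_{2^r\wedge\zeta})$ for the chain started at $p_1=a$. Put $\lambda_r=\sup_{a,h}|\log\Phi_r(a,h)|$, so that $\lambda_0\le\lambda$. It suffices to prove that $\lambda_{r+1}\le2\lambda_r+1/L$. Both assertions then follow, the second by Markov's inequality.

Let $B_{j,y}=\{T_{2^r}=j,\ \Sigma_{2^r\wedge\zeta}=y\}$, an event depending only on $\xi_{a+1},\dots,\xi_j$. We have $\nu(2^r+i)=\nu(i)$ for $1\le i<2^r$. So on $B_{j,y}$ the next $2^r$ steps are those of the chain started at $j+k_r$, and
\[
\Phi_{r+1}(a,h)=\sum_{j,y}e^y\,\E(\one_{B_{j,y}}G_{j,y}).
\]
Here $G_{j,y}$ is the variable whose expectation defines $\Phi_r(j+k_r,h-y)$; it equals $1$ if $y\ge h$.

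A chain of $2^r$ steps depends on at most $D=2^r(L+k_r)$ consecutive variables. There are at most $D$ values of $j$ and $17\cdot2^rL$ values of $y$. By (\ref{dec}), replacing each $G_{j,y}$ by its expectation changes the sum by at most
\[
68K\,2^rL^3D^3\exp\bigl(16\cdot2^r-ck_r^{\gamma_1}\bigr).
\]
Now $D\le2^{r+1}Lk_r$, the quantity $k_r^3\exp(-ck_r^{\gamma_1}/2)$ is bounded independently of $\Lambda$, and $\exp(-ck_r^{\gamma_1}/2)\le(Le^{2^r})^{-\Lambda/2}$. So for $\Lambda$ large the change is at most $(2L)^{-1}\exp(-16\cdot2^r)$. The modified sum lies in $[e^{-2\lambda_r},e^{2\lambda_r}]$ and is at least $\exp(-16\cdot2^r)$. The relative error is therefore at most $1/(2L)$, as required.
\end{proof}

\noindent\textit{Choice of the parameters.} Suppose that $1/L\le t\le\eta/k$. Lemma \ref{onestep}, used with both signs, gives $\E\cosh(tS(a,T(a)))\le1+C\eta$. So a step exits with probability at most $C\eta$. We fix $\eta$ so small that this probability is at most $e^{-8}$, that $|R_\theta(a)|\le1/2$, and that the error in Lemma \ref{onestep} is at most $1/2$. Then
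\begin{equation}\label{W}
W_\theta(a)=L^{-1}\lfloor LR_\theta(a)\rfloor\quad\text{satisfies}\quad|W_\theta(a)|\le1,\quad|\log\E e^{W_\theta(a)}|\le Ctk.
\end{equation}
From now on $p_1=0$,
\[
t=\min\bigl(\sqrt{2u/v(n)},\ \eta/k\bigr),
\]
and $m$ is the smallest power of $2$ with $m\ge8u/\eta$. Since $v(n)\le Cn\le CLu$ and $k\le C\ell^{1/\gamma_1}$, there is a constant $L_0$ such that $t\ge1/L$ whenever $L\ge L_0$. The first $m-1$ gaps have total length
\begin{equation}\label{Gamma}
\Gamma=\sum_{2^r<m}m2^{-r-1}k_r\ \ge\ mk/2.
\end{equation}

\begin{prop}\label{bounded}
If $L\ge L_0$, then $\PP(p_m<n)\le e^{-3m}$ and
\[
\PP\Bigl(\max_{j\le n}|S(0,j)|>\sqrt{2uv(n)}+C\Gamma\Bigr)\le2e^{1/4-u}+e^{-3m}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{product} with $W(a)$ equal to $8$ if the step from $a$ exits and to $0$ otherwise. Here $\lambda=\log2$ is allowed. So, outside an event of probability $e^{-3m}$, fewer than $m/2$ of the first $m$ steps exit. A step that does not exit has length $L$ or advances the clock by at least $\eta/t^2$. The number of such steps starting before $n$ is at most
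\[
n/L+1+t^2v(n)/\eta\le4u/\eta\le m/2.
\]
This proves the first assertion.

Next apply Lemma \ref{product} to $W_\theta$, with $h=u-1/4+Cmtk$ and $C$ large. Outside an event of probability $2e^{1/4-u}$, we have $\max_{i\le m}\Sigma_i<h$ for both signs. Suppose that this holds and that $p_m\ge n$. For $j\le n$, the interval $(0,j]$ consists of complete steps, of at most $\Gamma$ indices in gaps, and of at most one incomplete step. The sum over the incomplete step is at most $1/(4t)$ in absolute value. Hence
\[
t|S(0,j)|\le h+\frac mL+\frac{t^2v(n)}2+\frac14+t\Gamma\le u+\frac{t^2v(n)}2+Ct\Gamma.
\]
Finally $u/t+tv(n)/2\le\sqrt{2uv(n)}+uk/\eta$, and $uk/\eta\le\Gamma$.
\end{proof}

It remains to control what the truncation has removed. Let $Q=\sum_{i\le n}|X_i|\one_{|X_i|>M}$.

\begin{prop}\label{excess}
For every $w\ge u$, $\ \PP\bigl(Q>Cw^{1\vee(1/\gamma)}\bigr)\le e^{-w}$.
\end{prop}

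\begin{proof}
If $\gamma_2=\infty$ then $Q=0$, so let $\gamma_2<\infty$. Let $g(s)=\lceil Cs^{1/\gamma_1}\rceil$, with $C$ so large that $4s^2\vartheta(g(s))\le e^{-s}$ for $s\ge1$.

A \emph{marked set} is a nonempty set $A\subset[1,n]$ with integer marks $s_i\ge\lceil8\ell\rceil$, $i\in A$. Its weight is $s(A)=\sum_{i\in A}s_i$. Call $A$ \emph{admissible} if it is a singleton, or if $A=A_1\cup A_2$ with $A_1,A_2$ admissible and $\min A_2-\max A_1\ge g(s(A))$. Put
\[
F_A=\prod_{i\in A}\min\bigl(1,(|X_i|-s_i^{1/\gamma_2})_+\bigr).
\]
This is a function of $BL$-norm at most $2$ of the $X_i$, $i\in A$. For admissible $A$,
\[
\E F_A\le\exp\bigl(2|A|-1-s(A)\bigr).
\]
For singletons this follows from (\ref{H2}). In general it follows by induction, since $\E F_A\le\E F_{A_1}\E F_{A_2}+e^{-s(A)}$.

Now give each $i$ with $|X_i|>M$ the mark $s_i=\lfloor(|X_i|/2)^{\gamma_2}\rfloor$. Every subset $A$ of this random marked set has $F_A=1$. Let $U$ be the largest weight of an admissible subset, with $U=0$ if there is none. Summing over all admissible marked sets of weight at least $4w$, we get
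\[
\PP(U\ge4w)\le e^{-2w}\Bigl(1+\sum_{s\ge8\ell}e^{2-s/2}\Bigr)^n\le e^{-2w+n/L}\le e^{-w}.
\]
On the other hand $Q\le C\sum_is_i^{1/\gamma_2}\le CU^{1\vee(1/\gamma)}$, by Lemma \ref{extract} of the Appendix.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume $u\ge1$. If $L<L_0$, then $n\le Cu$ and $M\le C$. Since $\max_{j\le n}|S_j|\le nM+Q$, the result follows from Proposition \ref{excess}. Assume now that $L\ge L_0$. In particular $u\le n$.

By (\ref{Gamma}) and $m\le Cu$,
\[
\Gamma\le Cu\ell^{1/\gamma_1}+C\times\begin{cases}u^{1/\gamma_1}&\text{if }\gamma_1<1,\\ u\log u&\text{if }\gamma_1=1,\\ u&\text{if }\gamma_1>1.\end{cases}
\]
Since $\bar M\le C\ell^{1/\gamma_2}$ and $\ell\le C\log(e+n/u)$, it follows that
\begin{equation}\label{MGamma}
\bar M\Gamma\le C\Delta_n(u).
\end{equation}
For $\gamma_1<1$, we have used $\ell^{1/\gamma_2}u^{1/\gamma_1}\le u^{1/\gamma}+u\ell^{1/\gamma}$, which is seen by comparing $u$ with $\ell$. For $\gamma_1=1$ and $\gamma_2<\infty$, we have used $u\ell^{1/\gamma_2}\log u\le u\ell^{1/\gamma}+u(\log u)^{1/\gamma}$ and $\gamma<1$. In the critical case, $\ell+\log u\le C\log n$.

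Let $X_i''=X_i-\varphi_M(X_i)$. By (\ref{H2}) and the Cauchy--Schwarz inequality, $\E(X_i'')^2\le CL^{-4}$. Taking the geometric mean with the bound of Lemma \ref{cov}, we get
\[
|\Cov(X_i'',X_j'')|\le CL^{-2}(1+|i-j|)^{-2}.
\]
Hence $\Var(S_n-\bar MS(0,n))\le Cn/L^2\le Cu$. Together with (\ref{clock}) and (\ref{MGamma}), this shows that $\bar\sigma=\bar M\sqrt{v(n)}$ satisfies
\begin{equation}\label{sig}
\sqrt u\,|\bar\sigma-\sigma_n|\le C(u+\bar M\sqrt u)\le C\Delta_n(u).
\end{equation}
Moreover $\max_{j\le n}|S_j-\bar MS(0,j)|\le Q+Cn/L$. By Proposition \ref{excess} with $w=3m$,
\begin{equation}\label{approx}
\PP\Bigl(\max_{j\le n}|S_j-\bar MS(0,j)|>C\Delta_n(u)\Bigr)\le e^{-3m}.
\end{equation}
The theorem follows from Proposition \ref{bounded} and (\ref{MGamma})--(\ref{approx}), because $2e^{1/4-u}+2e^{-3m}\le3e^{-u}$. \qed

\subsection{Proof of Corollary \ref{tail}}

For $b>0$, the number $u=x^2/(2\sigma^2+2bx)$ satisfies $\sigma\sqrt{2u}+bu\le x$. Take $\sigma=\sigma_n$ and $b=C'((\log n)^{1/\gamma}+x^{(1-\gamma)_+})$, with $C'$ large. We may assume $u\ge1$. Since $u\le x/b\le x^{\gamma\wedge1}$, we have $C\Delta_n(u)\le bu$, and (\ref{tail1}) follows.

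For (\ref{tail2}), note that $e+n/u\le(e+n/s^2)(1+s^2/u)$. Hence, for any $\delta>0$,
\[
u(\log(e+n/u))^{1/\gamma}\le\delta s\sqrt u+C_\delta\,u(\log(e+n/s^2))^{1/\gamma}.
\]
Choose $\delta$ small and argue as before, with $\sigma^2=(1+\epsilon/2)s^2$. \qed

\subsection{Proof of Theorem \ref{mdp}}

Let $Z_n=\sqrt{a_n}S_n/\sigma_n$. Multiplying $u$ by a fixed constant changes $\Delta_n(u)$ by a bounded factor. So Theorem \ref{main} gives
\begin{equation}\label{ub}
\limsup_na_n\log\PP(|Z_n|\ge z)\le-z^2/2\qquad(z>0),
\end{equation}
which is the upper bound for closed sets. Also $Z_n\to0$ in probability. By symmetry it remains to prove the lower bound near a point $x>0$, which we do by tilting.

Use the construction of Section \ref{aux} with $u=x^2/(2a_n)$. Then $\Delta_n(u)=o(\sigma_n\sqrt u)$. Since $\sigma_n^2\le Cn$, this forces $L\to\infty$. By (\ref{sig}), $\bar\sigma/\sigma_n\to1$, and by (\ref{MGamma}), $\Gamma\sqrt{2u/v(n)}=o(u)$. In view of (\ref{Gamma}), for large $n$ we have $t=\sqrt{2u/v(n)}$, and $mtk\le2t\Gamma=o(u)$.

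Let $\Sigma_m=\sum_{i\le m}W_1(p_i)$. By (\ref{W}) and Lemma \ref{product}, $\E e^{\Sigma_m}=e^{o(u)}$ and $|\Sigma_m|\le m$. Let $G$ be the event that $p_m\ge n$ and that the event in (\ref{approx}) does not occur. Then $\E(e^{\Sigma_m}\one_{G^c})\le2e^{-2m}$, which is negligible. On $G$,
\[
\Sigma_m=tS(0,n)-t^2v(n)/2+O(t\Gamma)=\sqrt{2u}\,S_n/\bar\sigma-u+o(u).
\]
Since $|\Sigma_m|\le Cu$, the variable $Z_n$ is bounded on $G$, uniformly in $n$. Thus, uniformly on $G$,
\[
a_n\Sigma_m=xZ_n-x^2/2+o(1).
\]
Let $\delta>0$. Covering the range of $Z_n$ by finitely many short intervals and using (\ref{ub}), we get
\[
\limsup_na_n\log\E\bigl(e^{\Sigma_m}\one_G\one_{|Z_n-x|\ge\delta}\bigr)\le\sup_{|z-x|\ge\delta}\Bigl(xz-\frac{x^2}2-\frac{z^2}2\Bigr)=-\frac{\delta^2}2.
\]
Therefore $\E(e^{\Sigma_m}\one_G\one_{|Z_n-x|<\delta})=e^{o(u)}$, and
\[
\liminf_na_n\log\PP(|Z_n-x|<\delta)\ge-x^2/2-x\delta.
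\]
As $\delta$ is arbitrarily small, the lower bound for open sets follows. \qed

\subsection{Proof of Theorem \ref{example}}\label{constr}

The notation of this section and the next is independent of Section \ref{aux}. Recall that the $\beta$-coefficient of a pair is the total variation distance between its law and the product of its marginals. It is subadditive over independent pairs. It is at most $3\delta$ if the law is within distance $\delta$ of some product law.

\begin{lma}\label{finite}
Let $\kappa$ be larger than a suitable absolute constant. For every integer $J\ge1$ there is a random element $\omega$ of $\{0,1\}^{J2^J}$ such that
\[
\PP(\omega=\one)\ge e^{-\kappa2^J},\qquad\PP(\omega\ne\zero)\le e^{-\kappa J/32},
\]
and such that, for all $s$ and all $k\ge1$, the $\beta$-coefficient between $(\omega_i)_{i\le s}$ and $(\omega_i)_{i\ge s+k}$ is at most $e^{-\kappa(k+J)/64}$.
\end{lma}

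\begin{proof}
\textit{Step 1. The construction.} For $0\le j\le J$, split $[1,J2^J]$ into consecutive \emph{blocks of level $j$}, of length $J2^j$. Put
\[
N_j=j+15,\qquad f_j=\kappa J2^j/N_j,\qquad p_j=e^{-f_j}.
\]
For $j\ge1$ let $d_j$ be the largest integer with $2^{d_j}\le N_j/8$, and let $d_0=0$. Then $1\le d_j\le j$ for $j\ge1$, and $j-d_j$ is nondecreasing. The \emph{atoms} of a block of level $j$ are its $2^{d_j}$ sub-blocks of level $j-d_j$. On a block of level $j$ we define a measure $\mu_j$ by $\mu_0=p_0\delta_\one+(1-p_0)\delta_\zero$ and
\[
\mu_j=\mu_{j-1}\otimes\mu_{j-1}+(p_j-p_{j-1}^2)\,\pi_j,\qquad\pi_j=\bigotimes_{\text{atoms}}(\delta_\one-\delta_\zero).
\]
Note that $0\le p_j-p_{j-1}^2\le p_j$. The signed measure $\pi_j$ gives mass $\pm1$ to each configuration that is constant on atoms, and no mass to the others. Its total mass is $0$, and $\pi_j(\one)=\pi_j(\zero)=1$. Hence $\mu_j$ has total mass $1$, $\mu_j(\one)=p_j$, and
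\begin{equation}\label{zero}
\mu_j(\zero)\ge(1-p_0)^{2^j}\ge1-2^Jp_0\ge1-e^{-\kappa J/32}/3\ge1/2.
\end{equation}

\textit{Step 2. Positivity.} We show by induction that
\begin{itemize}
\item[(a)] $\mu_j\ge\frac12\mu_{j-1}\otimes\mu_{j-1}\ge0$ if $j\ge1$;
\item[(b)] $\mu_j(\omega)\ge p_j$ whenever $\omega$ is constant on atoms.
\end{itemize}
For $j=0$, (b) is clear. Let $j\ge1$, $d=d_j$ and $N=N_j$. Let $\omega\ne\one$ be constant on atoms, and choose an atom on which it vanishes. The rest of the block is a union of $d$ blocks, of levels $j-1,\dots,j-d$. On each of these, $\omega$ is constant on the atoms of that block, because $j-d_j$ is nondecreasing. Using (a) $d-1$ times, then (b) and (\ref{zero}), we obtain
\[
\mu_{j-1}\otimes\mu_{j-1}(\omega)\ge2^{-d}p_{j-1}\cdots p_{j-d}.
\]
Since $d\le N/2$ and $2^{-d}\ge8/N$,
\[
\sum_{i=1}^df_{j-i}=f_j\sum_{i=1}^d\frac{2^{-i}N}{N-i}\le f_j\Bigl(1-2^{-d}+\frac4N\Bigr)\le f_j-\frac{4f_j}N.
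\]
For $\kappa$ large, $4f_j/N\ge(d+1)\log2$ for all $j$. Thus $\mu_{j-1}\otimes\mu_{j-1}(\omega)\ge2p_j$. The perturbation removes at most $p_j$ from $\omega$, and it increases the mass of $\one$. This proves (a) and (b).

So $\mu_J$ is a probability measure, and we take it as the law of $\omega$. The first two assertions follow from $f_J\le\kappa2^J$ and (\ref{zero}).

\textit{Step 3. Mixing.} If $k<J$, the last assertion follows from (\ref{zero}), since $\delta_\zero$ is a product law. Let $k\ge J$. The blocks meeting both $(-\infty,s]$ and $[s+k,\infty)$ form a nested chain $(B_j)$, which contains no block of level $0$. Expanding the definition along this chain gives
\[
\mu_J=\mu'+\sum_j(p_j-p_{j-1}^2)\,\pi_j^{B_j}\otimes\nu_j.
\]
Here $\nu_j$ is a probability measure on the coordinates outside $B_j$, and $\mu'$ is a product of laws on blocks none of which meets both sides. Under $\mu'$ the two sides are independent.

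Integrate out the coordinates in $(s,s+k)$. The $j$th term vanishes if this interval contains an atom of $B_j$. Atoms have length less than $16f_j/\kappa$, so a term can survive only if $f_j\ge\kappa k/32$. Also $f_j\ge\kappa J(j+1)/16\ge\kappa(J+j)/16$. The $j$th term has total variation mass at most $2^{N_j/8}e^{-f_j}$. So the $\beta$-coefficient is at most
\[
3\sum_{j\ge1}2^{(j+15)/8}\exp\Bigl(-\frac{\kappa k}{64}-\frac{\kappa(J+j)}{32}\Bigr)\le e^{-\kappa(k+J)/64}
\]
for $\kappa$ large.
\end{proof}

Let $\mathcal J$ be a set of positive integers. For $J\in\mathcal J$ and $a\in\mathbb Z$, take independent configurations $\omega^{J,a}$, with the law of Lemma \ref{finite} on $(a,a+J2^J]$ and equal to zero elsewhere. Set
\[
Y_i=\sup_{J,a}\omega^{J,a}_i.
\]
This sequence is strictly stationary. For each $J$, at most $J2^J$ of the supports contain a given site. So, if $\kappa$ is large enough in terms of $c$,
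\begin{equation}\label{Y}
\beta(k)\le\sum_JJ2^Je^{-\kappa(k+J)/64}\le e^{-ck},\qquad\E Y_0\le\sum_{J\in\mathcal J}2^{-9J}.
\end{equation}

To prove the theorem, let $\mathcal J$ contain all positive integers. Put $X_i=(Y_i-\E Y_0+\varepsilon_i)/2$, where the $\varepsilon_i$ are independent symmetric signs, independent of $(Y_i)$. The bounds on $|X_i|$, $\beta(k)$ and $\sigma_n^2$ are clear.

Let $J$ be the smallest integer with $R=J2^J\ge8x$. Then $R\le32x\le n$ and $2^J\le Cx/\log x$. On the event $\{\omega^{J,0}=\one$ on $[1,R]\}$, we have $\frac12\sum_{i\le R}(Y_i-\E Y_0)\ge2x$. The remaining part of $S_n$ is centered, is independent of $\omega^{J,0}$, and has variance at most $Cn$. So it exceeds $-x$ with probability at least $1/2$. Thus $\PP(S_n\ge x)\ge\frac12e^{-\kappa2^J}$, which gives (\ref{lower}).

If $na_n/\log^2n\to\infty$, the MDP holds by Theorem \ref{mdp}. Otherwise $na_n\le A^2\log^2n$ along a subsequence, for some $A$. If $na_n$ is bounded along a further subsequence, then so is $\sqrt{a_n}S_n/\sigma_n$, and the MDP fails. If $na_n\to\infty$ along the subsequence, then (\ref{lower}) applies to $x=z\sigma_n/\sqrt{a_n}$ for each fixed $z>0$. It gives $a_n\log\PP(S_n\ge x)\ge-CAz$ for large $n$ in the subsequence. For large $z$ this is incompatible with the rate $z^2/2$. \qed

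\subsection{Proof of Theorem \ref{opt}}

Let $s$ be large, and put
\[
q=e^{-s},\qquad k=\lfloor(s/2c)^{1/\gamma_1}\rfloor,\qquad h=(s/2)^{1/\gamma_2},\qquad D=hk\ge s^{1/\gamma}/C.
\]
Let $(\zeta_i)$ be iid Bernoulli variables of mean $q$. Set $Y_i=\max_{0\le j<k}\zeta_{i-j}$ and $X_i=h(Y_i-\E Y_0)$. For $s$ large, $3kq\le e^{-s/2}$ and $hkq\le1$. Thus $|X_i|\le h$, and $|X_i|\le1$ outside an event of probability $e^{-s/2}$, which gives (\ref{H2}). Also $\beta(j)=0$ for $j\ge k$, and $\beta(j)\le3kq\le\exp(-cj^{\gamma_1})$ for $j<k$. Finally $\sigma_n^2\le2nqD^2$.

Let $d$ be an integer with $nq\le d\le n/(2k)$. Take $2d$ consecutive intervals of length $\lfloor n/(2d)\rfloor$ in $[1,n]$. With probability at least $(nq/(8d))^d$, each odd-numbered interval contains an $i$ with $\zeta_i=1$. In that case $\sum_{i\le n}Y_i\ge dk$. Therefore
\begin{equation}\label{clusters}
\PP\Bigl(S_n\ge\sigma_n\sqrt{2u}+D\bigl(d-nq-2\sqrt{nqu}\bigr)\Bigr)\ge\Bigl(\frac{nq}{8d}\Bigr)^d.
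\end{equation}
We make two choices of the parameters, with $u_0$ large and $\epsilon$ small.

(i) Fix $0<\delta\le1/100$, and take $q=\delta^4u/n$ and $d=\lceil\delta u\rceil$. Since $u\le\epsilon n$, $s$ is large and $2dk\le n$. The right side of (\ref{clusters}) is at least $(\delta^3/16)^{2\delta u}\ge e^{-u/2}$. The excess over $\sigma_n\sqrt{2u}$ is at least $D\delta u/2$, hence at least a constant times $u(\log(e+n/u))^{1/\gamma}$.

(ii) If $u\ge4\log n$, take $s=u/2$ and $d=1$. Then $nq\le e^{-u/4}$, and $2k\le n$ because $u\le\epsilon n^{\gamma_1}$. The right side of (\ref{clusters}) is at least $e^{-u/2}/8$, and the excess is at least $D/2\ge u^{1/\gamma}/C$.

If $u<4\log n$, then $u^{1/\gamma}\le Cu(\log(e+n/u))^{1/\gamma}$. So (i) and (ii) prove the theorem outside the critical case. Choice (i) also settles the critical case when $u\le\sqrt n$.

In the critical case with $u>\sqrt n$, let $J$ be the largest integer with $\kappa2^J\le u/2$. Take the sequence $(Y_i)$ of Section \ref{constr} with $\mathcal J=\{J\}$, and let $X_i=Y_i-\E Y_0$. For $u_0$ large, $2^J\ge n^{1/3}$. By (\ref{Y}), $\E Y_0\le n^{-3}$, so $\sigma_n\le n^{-1/2}$. The length $J2^J$ is of order $u\log n$, and it is at most $n$ for $\epsilon$ small. With probability at least $e^{-u/2}$ we have $S_n\ge J2^J-1$, which completes the proof. \qed

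\begin{rmk}
The third term of (\ref{MPR}) cannot simply be deleted. In (i), take $u=\log n$ and $x=D\delta u/2$. Then $nV\le2\delta^4uD^2$, so $x^2/(1+nV)$ is at least a constant times $u/\delta^2$. Also $x^\gamma/\log n\to\infty$. For small $\delta$ and large $n$, the sum of the first two terms of (\ref{MPR}) is therefore smaller than $e^{-u/2}\le\PP(S_n\ge x)$.
\end{rmk}

\section{Appendix}

\begin{lma}\label{cov}
Assume (\ref{H1}) and (\ref{H2}). If $f$ is $1$-Lipschitz and $f(0)=0$, then
\[
|\Cov(f(X_i),f(X_j))|\le C(1+|i-j|)^{-4}.
\]
\end{lma}

\begin{proof}
The case $i=j$ follows from (\ref{H2}). Let $d=|i-j|\ge1$. Replacing $f$ by $\varphi_d\circ f$ changes the covariance by at most $C\sup_l\|(|X_l|-d)_+\|_2\le Cd^{-4}$. The new covariance is at most $(1+d)^2\vartheta(d)\le Cd^{-4}$.
\end{proof}

For the last lemma, fix a marked set as in the proof of Proposition \ref{excess}, with $\gamma_2<\infty$. For an interval $I$, let $H(I)$ be the sum of $s_i^{1/\gamma_2}$ over the marked points of $I$. Let $U(I)$ be the largest weight of an admissible subset of $I$, or $0$ if $I$ has no marked point.

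\begin{lma}\label{extract}
For every interval $I$, $\ H(I)\le C\,U(I)^{1\vee(1/\gamma)}$.
\end{lma}

\begin{proof}
Two facts follow from the definition of admissibility. First,
\begin{equation}\label{A1}
H(I)\le|I|\,U(I)^{1/\gamma_2}.
\end{equation}
Second, if $I_1$ and $I_2$ are subintervals of $I$ at distance at least $g(2U(I))$, then
\begin{equation}\label{A2}
U(I_1)+U(I_2)\le U(I).
\end{equation}

\textit{The case $\gamma\ne1$.} Let $\psi(y)$ be the supremum of $H(I)$ over intervals with $U(I)\le y$. It vanishes for $y<1$. Suppose that $1\le U(I)\le y$, and let $j$ be the first point of $I$ with $U(I\cap(-\infty,j])>U(I)/2$. The part of $I$ before $j$ has $U\le y/2$. By (\ref{A2}), so does the part from $j+g(2U(I))$ on. By (\ref{A1}), the points in between contribute at most $Cy^{1/\gamma}$ to $H(I)$. Thus $\psi(y)\le2\psi(y/2)+Cy^{1/\gamma}$, and iteration gives $\psi(y)\le Cy^{1\vee(1/\gamma)}$.

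\textit{The case $\gamma=1$.} Here the recursion would lose a logarithm, so we prove a stronger statement. Let $\lambda=1/\gamma_1=1-1/\gamma_2\in(0,1)$. For suitable constants $\epsilon,B>0$, we show by induction on $|I|$ that
\begin{equation}\label{A3}
U(I)\ge\epsilon\Bigl(H(I)+B\,\frac{H(I)^{1+\lambda}}{|I|}\Bigr).
\end{equation}
We may assume that $H=H(I)\ge1$. Put $z=H^\lambda/|I|$, so that (\ref{A3}) reads $U(I)\ge\epsilon H(1+Bz)$. By (\ref{A1}), $U(I)\ge Hz^{1/(1-\lambda)}$. Given $z_0\in(0,1)$ and $B$, set $\epsilon=z_0^{1/(1-\lambda)}/(1+Bz_0)$. Then (\ref{A3}) holds whenever $z\ge z_0$, and in particular when $|I|=1$.

Now let $z<z_0$. Since $\epsilon(1+Bz)\le1$, we may assume $U(I)\le H$. We have $g(2H)\le C_1z|I|$ and $|I|\ge1/z_0$. If $z_0$ is small, the middle third of $I$ contains at least $1/(C_2z)$ disjoint intervals of length $g(2H)$, where $C_2=8C_1$. One of them contributes at most $C_2zH$ to $H$. Removing it leaves two intervals $I_1,I_2$, of lengths at most $2|I|/3$, with $H(I_1)+H(I_2)\ge(1-C_2z)H$. By H\"older's inequality,
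\[
\sum_{i=1}^2\frac{H(I_i)^{1+\lambda}}{|I_i|}\ge\frac{(H(I_1)+H(I_2))^{1+\lambda}}{(|I_1|^{1/\lambda}+|I_2|^{1/\lambda})^\lambda}\ge\chi(1-C_2z)^2Hz,\qquad\chi=(3/2)^{1-\lambda}>1.
\]
Choose $z_0$ so small that $\chi(1-C_2z)^2\ge(1+\chi)/2$ for $z\le z_0$, and let $B=2C_2/(\chi-1)$. Then (\ref{A2}) and the induction hypothesis give
\[
U(I)\ge\epsilon H\Bigl(1-C_2z+\frac{1+\chi}2Bz\Bigr)=\epsilon H(1+Bz),
\]
which is (\ref{A3}).
\end{proof}

\end{document}
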